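\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\wid}{wd}

\title[Lattice points in symmetric sets and ellipsoids]{Interpolation on the lattice points of symmetric plane sets and of ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a convex body $P\subset\mathbb R^n$, let $r_P$ be the least degree of a nonzero polynomial that is zero on $P\cap\mathbb Z^n$, and let $s_P$ be the degree needed to interpolate all functions on this set. Gundlach proved that $r_{dP}/d$ and $s_{dP}/d$ have limits $v_P$ and $w_P$, and computed their product for triangles. We evaluate both limits for every centrally symmetric convex body in the plane: $v_P$ is the lattice width, and $w_P$ is the largest lattice length of a zonotope in $P$. We also determine the limit shape of the standard monomials of such a body, and the exact Hilbert function of the lattice points of a centrally symmetric lattice polygon. In every dimension, we prove that $v_P$ is the lattice width when $P$ is an ellipsoid. For arbitrary convex bodies, both errors $r_{dP}-dv_P$ and $s_{dP}-dw_P$ are bounded.
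\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{convex body} is a compact convex subset of $\R^n$ with nonempty interior. A set $P$ is \emph{symmetric} if $P=c-P$ for some $c\in\R^n$; the points $p$ and $c-p$ are then \emph{opposite}. We write $dP$ for the dilate of $P$ by a factor $d>0$ and $\|\cdot\|$ for the Euclidean norm. For $e,e'\in\R_{\geq0}^n$, put $|e|=e_1+\dots+e_n$, and write $e\succeq e'$ if $e_j\geq e'_j$ for all $j$.

For a nonempty compact set $P$ and $u\in\R^n$, let
\[
h_P(u)=\max_{p\in P}\langle u,p\rangle
\qquad\textnormal{and}\qquad
\wid_u(P)=h_P(u)+h_P(-u).
\]
The \emph{lattice width} of $P$ is
\[
\wid(P)=\inf_{0\neq u\in\Z^n}\wid_u(P).
\]
A primitive vector attaining the infimum is a \emph{width direction}. One exists if $P$ is a convex body or a finite set of lattice points.

Let $A\subset\Z^n$ be finite. We denote by $r_A$ the least degree of a nonzero polynomial that is zero on $A$, and by $s_A$ the least $m\geq0$ such that all functions on $A$ are restrictions of polynomials of degree at most $m$. For a convex body $P$, we abbreviate $r_P=r_{P\cap\Z^n}$ and $s_P=s_{P\cap\Z^n}$.

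Substituting $X_j=\exp(z_j)$ in a Laurent polynomial $f=\sum_a f_aX^a$ gives
\begin{equation}\label{taylor}
f=\sum_{e\in\N^n}\frac{z^e}{e!}\sum_a f_a a^e.
\end{equation}
The \emph{order} of $f$ is its order of vanishing at $z=0$, that is, at $X=(1,\dots,1)$. Let $V_m(A)$ be the space of Laurent polynomials with support in $A$ and order at least $m$. By (\ref{taylor}), it is the annihilator of the polynomial functions of degree less than $m$ on $A$. This has three consequences, which hold equally for real and for complex coefficients.
\begin{enumerate}[label=\alph*)]
\item If $A\neq\emptyset$, then $s_A$ is the largest $m$ with $V_m(A)\neq0$.
\item We have $r_A>m$ if and only if every power series in $z$ agrees, in all degrees at most $m$, with a Laurent polynomial supported in $A$.
\item The polynomial
\[
H_A(t)=\sum_{m\geq0}\bigl(\dim V_m(A)-\dim V_{m+1}(A)\bigr)t^m
\]
is the Hilbert series of the ring of functions on $A$, filtered by degree.
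\end{enumerate}

We next recall the results of Gundlach \cite{Gun21}. Fix the degree-lexicographic order with $z_1<\dots<z_n$. For $f\neq0$, let $\sm(f)$ be the exponent of the smallest monomial occurring in (\ref{taylor}). Then $\sm(fg)=\sm(f)+\sm(g)$, and $|\sm(f)|$ is the order of $f$. The set
\[
E_A=\{\sm(f)\mid 0\neq f\in V_0(A)\}
\]
consists of the exponents of the standard monomials of the ideal of $A$. For a convex body $P$, the sets $d^{-1}E_{dP\cap\Z^n}$ increase as $d$ runs through the powers of two. The closure $S_P$ of their union is a convex body of volume $\vol(P)$, and $S_{dP+x}=dS_P$ for all $d>0$ and $x\in\R^n$ \cite[Theorem~8]{Gun21}. In particular,
\begin{equation}\label{inS}
\sm(f)\in dS_P\quad\textnormal{if $f\neq0$ is supported in a translate of $dP$.}
\end{equation}
By \cite[Corollary~10]{Gun21} and its proof, $(r_{dP}-1)/d$ and $s_{dP}/d$ tend from below to the positive numbers
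\[
v_P=\max\{t\mid e\in S_P\textnormal{ for all $e\succeq0$ with }|e|\leq t\},
\qquad
w_P=\max_{e\in S_P}|e|,
\]
and $v_P^{n-1}w_P\leq n!\vol(P)$. For triangles, this inequality is an equality \cite[Theorem~22]{Gun21}. Even there, the individual values of $v_P$ and $w_P$ depend on the existence of an irreducible Laurent polynomial of unusually large order, and no general formula for them is known.

Covering $P\cap\Z^n$ by parallel lattice hyperplanes shows that
\begin{equation}\label{trivial}
r_P\leq\wid(P)+1
\qquad\textnormal{and}\qquad
v_P\leq\wid(P).
\end{equation}
For a lattice polytope, b) identifies $v_P$ with the Seshadri constant of the associated polarized toric variety at a general point (see \cite{Dem92} and \cite[Theorem~5.1.17]{Laz04}). In this language, Ambro and Ito \cite{AI20} proved $v_P\geq\wid(P)/n$. Ito gave lower bounds in terms of projections and their fibers \cite{Ito14}, and deduced that $v_P=\wid(P)$ for generalized permutohedra and for the polytopes of smooth toric Fano threefolds \cite{Ito26}. The series $H_A$ are the subject of the graded Ehrhart theory of Reiner and Rhoades \cite{RR24}. See \cite{Cav25} for its toric interpretation, and \cite{CP26,KMT26} for unimodular zonotopes and alcoved polytopes.

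Our results are the following.

In Section~\ref{convex_section}, we sharpen the convergence statement for all convex bodies:
\[
v_P-n<r_P\leq v_P+1
\qquad\textnormal{and}\qquad
w_P-n\Bigl(1+\frac{w_P}{v_P}\Bigr)\leq s_P\leq w_P.
\]
This is an application of known $L^2$ methods. It also reduces lower bounds for $v_P$ to the construction of plurisubharmonic functions.

In Sections~\ref{parallelogram_section} and~\ref{symmetric_section}, we solve the problem for symmetric convex bodies in the plane. No rationality or smoothness is assumed. We prove that
\[
v_P=\wid(P),
\qquad
w_P=\sup\Bigl\{\sum_j k_j \Bigm| P\textnormal{ contains a translate of }\sum_j k_j[0,a_j]\Bigr\},
\]
where the $a_j\in\Z^2$ are primitive and $k_j\geq0$, and we describe all of $S_P$ in the same terms (Theorems~\ref{plane_v} and~\ref{plane_S}). Behind this is an exact statement (Theorem~\ref{spanning}). If $A$ is the set of lattice points of a symmetric lattice polygon, then $V_m(A)$ is spanned by products of binomials, and $H_A$ is given by a recursion that involves only lattice widths.

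In Section~\ref{ellipsoid_section}, we prove for every ellipsoid $P\subset\R^n$ that
\[
v_P=\wid(P)
\qquad\textnormal{and}\qquad
\wid(P)-n<r_P\leq\wid(P)+1
\]
(Theorem~\ref{ellipsoid}). Thus, up to an additive error depending only on $n$, no hypersurface through the lattice points of an ellipsoid has smaller degree than the best union of parallel hyperplanes. We do not know whether $v_P=\wid(P)$ for all symmetric convex bodies when $n\geq3$.

\section{Error terms for convex bodies}\label{convex_section}

We regard Laurent polynomials as holomorphic functions on
\[
T=\C^n/2\pi i\Z^n\cong(\C^\times)^n,
\]
with coordinates $z=x+iy$. A \emph{potential} for a convex body $P$ is a plurisubharmonic function $\varphi$ on $T$ such that $\varphi(x+iy)-h_P(x)$ is bounded above. We say that $\varphi$ has a \emph{pole of order $\gamma>0$} at $z_0$ if $\varphi(z)-\gamma\log\|z-z_0\|$ is bounded in a punctured neighborhood of $z_0$.

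The manifold $T$ is Stein, and $dz_1\wedge\dots\wedge dz_n$ trivializes its canonical bundle. H\"ormander's theorem (see \cite[Section~4.4]{Hor90} and \cite[Th\'eor\`eme~5.1]{Dem82}) therefore gives the following. Let $\psi$ be the sum of a plurisubharmonic function and a smooth strictly plurisubharmonic function on $T$. Let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form with compact support, on which $\psi$ is bounded. Then $\alpha=\bar\partial\eta$ for a function $\eta$ with $\int_T|\eta|^2\exp(-\psi)\,dx\,dy<\infty$.

The next lemma is the usual way of prescribing jets with this theorem, due to Bombieri \cite{Bom70} and Demailly \cite{Dem92}. Jets were used to find lattice points in \cite{AI20}, and H\"ormander's theorem on $T$ is used for that purpose in \cite[Section~5]{Luo26}.

\begin{lemma}\label{jets}
Let $\varphi$ be a potential for $P$ with a pole of order $\gamma$ at $z_0$, and let $g$ be a holomorphic germ at $z_0$. There is a complex Laurent polynomial $f$ supported in $P$ such that $f-g$ vanishes to order greater than $\gamma-n$ at $z_0$, and $|f|^2\exp(-2\varphi)$ is locally integrable on $T\setminus\{z_0\}$.
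\end{lemma}
\begin{proof}
Choose $\varepsilon>0$ such that every lattice point within distance $\varepsilon$ of $P$ lies in $P$, and let
\[
\psi=2\varphi+2\varepsilon\sqrt{1+\|x\|^2}.
\]
Let $\chi$ be a smooth function equal to $1$ near $z_0$ and supported in a small ball, on which $g$ is defined and $\varphi-\gamma\log\|z-z_0\|$ is bounded. Apply H\"ormander's theorem to $\alpha=\bar\partial(\chi g)$. The function $f=\chi g-\eta$ is holomorphic on $T$ and has the required local integrability.

Near $z_0$, the function $\eta=g-f$ is holomorphic and $|\eta|^2\|z-z_0\|^{-2\gamma}$ is integrable. Hence $\eta$ vanishes there to order greater than $\gamma-n$.

Finally, $\psi\leq2h_P(x)+2\varepsilon\|x\|+C$ for some constant $C$. Expanding $f$ in a Laurent series $\sum_af_aX^a$ and using Parseval's identity in $y$, we get
\[
\sum_{a\in\Z^n}|f_a|^2\int_{\R^n}\exp\bigl(2\langle a,x\rangle-2h_P(x)-2\varepsilon\|x\|\bigr)\,dx<\infty.
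\]
For $a\notin P$, the exponent is positive on a nonempty open cone, so $f_a=0$.
\end{proof}

\begin{corollary}\label{pole}
If $P$ has a potential $\varphi$ with a pole of order $\gamma$ at $0$, then $r_P>\gamma-n$ and $v_P\geq\gamma$.
\end{corollary}
\begin{proof}
The first inequality is trivial for $\gamma<n$. Otherwise, Lemma~\ref{jets} lets us prescribe all Taylor coefficients up to degree $\lfloor\gamma\rfloor-n$, so $r_P\geq\lfloor\gamma\rfloor-n+1$. For the second inequality, apply the first to $dP$ and $d\varphi$, and let $d\to\infty$.
\end{proof}

The bound for $s_P$ below follows the argument of Skoda and Waldschmidt for hypersurfaces with prescribed singularities in $\C^n$ \cite{Sko77,Wal77}.

\begin{theorem}\label{errors}
Every convex body $P\subset\R^n$ satisfies
\[
v_P-n<r_P\leq v_P+1
\qquad\textnormal{and}\qquad
w_P-n\Bigl(1+\frac{w_P}{v_P}\Bigr)\leq s_P\leq w_P.
\]
In particular, $r_{dP}-dv_P$ and $s_{dP}-dw_P$ are bounded functions of $d>0$.
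\end{theorem}
\begin{proof}
The upper bounds follow from (\ref{inS}). Let $d$ be so large that $m=r_{dP}-1$ is positive. Choose Laurent polynomials $f_1,\dots,f_n$ supported in $dP$ with $f_j=z_j^m+O(\|z\|^{m+1})$. Then
\[
\varphi_d=d^{-1}\log\max_j|f_j|
\]
is a potential for $P$ with a pole of order $\gamma_d=m/d$ at $0$. Since $\gamma_d\to v_P$, Corollary~\ref{pole} gives $r_P\geq v_P-n$. Enlarging $P$ slightly by a homothety centered in $P$ increases $v_P$ without adding lattice points, so the inequality is strict.

The lower bound for $s_P$ is negative if $v_P\leq n$. Otherwise, fix $\theta$ with $n/v_P<\theta<1$ and take $d$ so large that $\theta\gamma_d\geq n$. Let $g$ be supported in $dP$ and of order $s_{dP}$, and pick $0\neq z_0\in T$ with $g(z_0)\neq0$. The potential
\[
\varphi(z)=\theta\varphi_d(z-z_0)+(1-\theta)d^{-1}\log|g(z)|
\]
for $P$ has a pole of order $\theta\gamma_d$ at $z_0$. Lemma~\ref{jets}, applied to the constant germ $1$, gives $f$ supported in $P$ with $f(z_0)=1$ and with $|f|^2\exp(-2\varphi)$ integrable near $0$. Near $0$ we have $\varphi\leq(1-\theta)d^{-1}s_{dP}\log\|z\|+O(1)$. The order of $f$, and hence $s_P$, therefore exceeds $(1-\theta)s_{dP}/d-n$. Let $d\to\infty$ and then $\theta\to n/v_P$.
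\end{proof}

\begin{example}
The term $n$ in the bound for $r_P$ cannot be lowered. For an integer $m\geq1$ and small $\varepsilon>0$, consider the simplex $P$ given by $x_j\geq\varepsilon$ and $\sum_jx_j\leq m+n-\varepsilon$. It has $r_P=m$ and $v_P=m+n-(n+1)\varepsilon$.
\end{example}

\section{Inscribed parallelograms}\label{parallelogram_section}

In this section and the next, $n=2$. Symmetry enters through the following lemma.

\begin{lemma}\label{parallelogram}
Let $P\subset\R^2$ be compact, convex and symmetric, with lattice width $W>0$ and a width direction $u$. Let $p,p'\in P$ be opposite points with $\langle u,p-p'\rangle=W$. Then there are a basis $b,b'$ of $\Z^2$ with $\langle u,b\rangle=\langle u,b'\rangle=1$ and numbers $k,k'\geq0$ with $k+k'=W$ such that
\[
p-p'=kb+k'b'
\qquad\textnormal{and}\qquad
p'+[0,kb]+[0,k'b']\subseteq P.
\]
\end{lemma}
\begin{proof}
The point $(p-p')/W$ lies between two consecutive lattice points $b,b'$ of the line $\langle u,\cdot\rangle=1$. They form a basis of $\Z^2$, and this defines $k$ and $k'$. Let $u_1,u_2\in\Z^2$ be the dual basis, so that $u=u_1+u_2$.

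Translate $P$ so that $p'=-p$. The other two vertices of the parallelogram are $\pm\frac12(kb-k'b')$. As $P=-P$, they lie in $P$ provided that
\begin{equation}\label{vertex}
|\langle \ell,kb-k'b'\rangle|\leq\wid_\ell(P)\qquad\textnormal{for all }\ell\in\R^2.
\end{equation}
If $\ell=\alpha u_1+\beta u_2$ with $\alpha\beta\geq0$, the left-hand side is at most $|\langle \ell,p-p'\rangle|$, and (\ref{vertex}) holds. In the remaining case, changing the sign of $\ell$ and swapping $b,b'$ if necessary, we can write $\ell=\alpha u_1-\beta u_2$ with $\alpha\geq\beta>0$. Then $(\alpha+\beta)u_1=\ell+\beta u$. The triangle inequality gives
\[
\wid_\ell(P)\geq(\alpha+\beta)\wid_{u_1}(P)-\beta\wid_u(P)\geq\alpha W\geq k\alpha+k'\beta,
\]
which is (\ref{vertex}).
\end{proof}

Let $\D\subset\Z^2$ contain exactly one of each pair $\pm a$ of primitive vectors, with $(0,1)\in\D$. A \emph{weight} is a finitely supported function $k:\D\to\R_{\geq0}$. Its \emph{length} and its \emph{zonotope} are
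\[
|k|=\sum_{a\in\D}k_a
\qquad\textnormal{and}\qquad
Z(k)=\sum_{a\in\D}k_a\bigl[-\tfrac12a,\tfrac12a\bigr].
\]
We say that $k$ \emph{fits} in $P$ if $P$ contains a translate of $Z(k)$. For a compact convex set $P=-P$, this is equivalent to $Z(k)\subseteq P$, and so to
\begin{equation}\label{fits}
\sum_{a\in\D}k_a|\langle u,a\rangle|\leq\wid_u(P)\qquad\textnormal{for all }u\in\R^2.
\end{equation}
Note that a segment has lattice width zero, by Dirichlet's approximation theorem. A compact convex set of positive lattice width is thus a convex body.

\begin{lemma}\label{avoid}
Let $P\subset\R^2$ be a symmetric convex body and let $a\in\D$. Some weight $k$ with $|k|=\wid(P)$ and $k_a=0$ fits in $P$.
\end{lemma}
\begin{proof}
Assume $P=-P$ and put $W=\wid(P)$. Consider the compact convex sets $Q=-Q\subseteq P$ with $\wid(Q)\geq W$. The last condition says that $Q$ meets each half-plane $\langle u,\cdot\rangle\geq W/2$ with $0\neq u\in\Z^2$, so it passes to intersections of chains. Let $Q$ be minimal. It is a convex body of lattice width exactly $W$.

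For each width direction $u$ of $Q$, choose $p_u\in Q$ with $\langle u,2p_u\rangle=W$. Let $Q_0$ be the convex hull of the finitely many points $\pm p_u$. The set $(1-\varepsilon)Q+\varepsilon Q_0\subseteq Q$ still has width $W$ in every width direction of $Q$. For small $\varepsilon>0$, it has width at least $W$ in all other lattice directions, because $u\mapsto\wid_u(Q)$ is a norm. By minimality it equals $Q$. Comparing support functions, we get $Q=Q_0$.

Let $u'$ be a primitive vector orthogonal to $a$. Since $\wid_{u'}(Q_0)\geq W$, some width direction $u$ satisfies $|\langle u',2p_u\rangle|\geq W$. Apply Lemma~\ref{parallelogram} to $Q$, $u$ and $\pm p_u$. We obtain a parallelogram in $Q$ with sides $kb$ and $k'b'$, where $k+k'=W$ and $2p_u=kb+k'b'$. If $b=\pm a$, then $k'=|\langle u',2p_u\rangle|\geq W$, so $k=0$. In the same way, $b'=\pm a$ forces $k'=0$. This parallelogram gives the desired weight.
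\end{proof}

\begin{theorem}\label{plane_v}
Every symmetric convex body $P\subset\R^2$ satisfies
\[
v_P=\wid(P)
\qquad\textnormal{and}\qquad
\wid(P)-2<r_P\leq\wid(P)+1.
\]
\end{theorem}
\begin{proof}
Assume $P=-P$, which does not change $v_P$, and put $W=\wid(P)$. Take a weight of length $W$ that fits in $P$. For each $a$ in its support, take another such weight that vanishes at $a$. This gives a finite set $K$ of weights such that every $a\in\D$ has $k_a=0$ for some $k\in K$. Let
\[
\varphi(z)=\max_{k\in K}\sum_{a:\,k_a>0}k_a\log\bigl|2\sinh\bigl(\tfrac12\langle a,z\rangle\bigr)\bigr|.
\]
This is a plurisubharmonic function on $T$. The sum belonging to $k$ is at most $h_{Z(k)}(x)+W\log2$, so $\varphi$ is a potential for $P$. Near $0$, it differs by a bounded amount from the logarithm of
\[
\max_{k\in K}\prod_{a:\,k_a>0}|\langle a,z\rangle|^{k_a}.
\]
This function is continuous and homogeneous of degree $W$. It is positive for $z\neq0$, since $\langle a,z\rangle=0$ for at most one $a\in\D$. Hence $\varphi$ has a pole of order $W$ at $0$. Corollary~\ref{pole} and (\ref{trivial}) give $v_P=W$. The bounds for $r_P$, for any position of $P$, follow from Theorem~\ref{errors}.
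\end{proof}

In particular, the Seshadri constant at a general point of the toric surface of a symmetric lattice polygon is the lattice width. The lower bound of \cite[Theorem~3.6]{Ito14} does not suffice for this. In the plane, it is at most the lattice length of the longest chord with rational slope. For a disk and the hexagonal lattice, that length is only $\sqrt3/2$ times the lattice width.

\section{Lattice points in symmetric plane sets}\label{symmetric_section}

A finite set $A\subset\Z^2$ is \emph{lattice-convex} if $A=\hull(A)\cap\Z^2$. A \emph{difference of order $m$} is a Laurent polynomial
\[
X^c(X^{a_1}-1)\cdots(X^{a_m}-1)
\]
with $c\in\Z^2$ and primitive $a_1,\dots,a_m\in\Z^2$. Its Newton polygon is $c+\sum_j[0,a_j]$. It is supported in a lattice-convex set $A$ exactly when this polygon lies in $\hull(A)$.

\begin{theorem}\label{spanning}
Let $\emptyset\neq A\subset\Z^2$ be symmetric and lattice-convex.
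\begin{enumerate}[label=\alph*)]
\item For every $m\geq0$, the space $V_m(A)$ is spanned by the differences of order $m$ supported in $A$.
\item Let $W=\wid(A)$, and let $a$ be a primitive vector orthogonal to a width direction. Then $A'=A\cap(A-a)$ is symmetric and lattice-convex, and
\[
H_A(t)=1+t+\dots+t^W+tH_{A'}(t).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
If $A=c-A$, then $A'=(c-a)-A'$. The set $A'$ is lattice-convex as an intersection of two such sets. It is smaller than $A$, and may be empty.

Let $u$ be the width direction and let $j_0=\min_{p\in A}\langle u,p\rangle$. The ring homomorphism $\rho:X^p\mapsto Y^{\langle u,p\rangle}$ has kernel generated by $X^a-1$. We claim that there is an exact sequence
\begin{equation}\label{exact}
0\longrightarrow V_{m-1}(A')\xrightarrow{\ X^a-1\ }V_m(A)\xrightarrow{\ \rho\ }U_m\longrightarrow0,
\end{equation}
where $V_{-1}=V_0$ and $U_m$ has the basis
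\[
Y^{j_0+j}(Y-1)^m,\qquad 0\leq j\leq W-m.
\]
(So $U_m=0$ for $m>W$.) For $f\in V_m(A)$, the image $\rho(f)$ has exponents between $j_0$ and $j_0+W$ and vanishes to order at least $m$ at $Y=1$. It therefore lies in $U_m$. Newton polygons and orders are additive in products, so $(X^a-1)g$ lies in $V_m(A)$ if and only if $g\in V_{m-1}(A')$.

For surjectivity, we use a path $p_0,\dots,p_W$ in $A$. If $W=0$, let $p_0$ be any point of $A$. Otherwise, let $p_0\in A$ minimize $\langle u,\cdot\rangle$, let $p_W$ be the opposite point, and apply Lemma~\ref{parallelogram} to $\hull(A)$. The numbers $k,k'$ are integers because $b,b'$ is a basis of $\Z^2$. Join $p_0$ to $p_W$ by $k$ steps $b$ followed by $k'$ steps $b'$. For $0\leq j\leq W-m$, the difference
\[
f_j=X^{p_j}\prod_{l=j+1}^{j+m}\bigl(X^{p_l-p_{l-1}}-1\bigr)
\]
has its Newton polygon inside the parallelogram of the lemma, so $f_j\in V_m(A)$. Every step raises $\langle u,\cdot\rangle$ by one, so $\rho(f_j)=Y^{j_0+j}(Y-1)^m$. This proves the claim.

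By (\ref{exact}), the space $V_m(A)$ is spanned by the $f_j$ and by $(X^a-1)V_{m-1}(A')$. Part a) follows by induction on $|A|$. Part b) follows by taking dimensions, since $\dim U_m-\dim U_{m+1}$ is $1$ for $m\leq W$ and $0$ otherwise.
\end{proof}

\begin{corollary}\label{exact_rs}
Starting from $A_0=A$, put $A_{j+1}=A_j'$ until $A_N=\emptyset$. Let $W_j=\wid(A_j)$ for $j<N$, and let $W_N=-1$. Then
\[
H_A(t)=\sum_{j<N}\bigl(t^j+\dots+t^{j+W_j}\bigr),
\]
\[
r_A=\min_{j\leq N}(j+W_j+1),
\qquad
s_A=\max_{j<N}(j+W_j).
\]
Moreover, $s_A$ is the largest number of primitive lattice segments whose Minkowski sum has a lattice translate in $\hull(A)$.
\end{corollary}
\begin{proof}
The number $s_A$ is the degree of $H_A$, and $r_A$ is the least $m$ for which the coefficient of $t^m$ is smaller than $m+1$. The formulas thus follow from Theorem~\ref{spanning}\,b), and the last assertion follows from part a).
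\end{proof}

The last number is the \emph{Minkowski length} of $\hull(A)$, introduced by Soprunov and Soprunova \cite{SS09} to study toric codes.

\begin{example}
Let $A$ consist of the eleven lattice points of the parallelogram with vertices $\pm(2,0)$ and $\pm(1,2)$. With $a=(1,0)$ at each step, the widths are $4,2,0,0,0$. Hence
\[
H_A(t)=1+2t+3t^2+3t^3+2t^4,\qquad r_A=3,\qquad s_A=4.
\]
So the bound $r_P\geq\wid(P)-1$, which Theorem~\ref{plane_v} gives for symmetric lattice polygons, is attained.
\end{example}

\begin{example}
Symmetry cannot be dropped. Let $P$ be the triangle with vertices $(1,0)$, $(0,1)$ and $(-1,-1)$. It supports the irreducible Laurent polynomial $X_1+X_2+X_1^{-1}X_2^{-1}-3$ of order two, but no difference of order two. By \cite[Theorem~22]{Gun21} we have $v_P=3/2$, whereas $\wid(P)=2$.
\end{example}

We now pass to the limit. For a symmetric convex body $P\subset\R^2$, let
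\[
L(P)=\sup\{|k|\mid k\textnormal{ fits in }P\}.
\]
For lattice polygons, this asymptotic form of the Minkowski length is studied in \cite{SS16}. For $0\leq t<L(P)$ and $a\in\D$, let
\[
\kappa_a(t)=\inf\{k_a\mid k\textnormal{ fits in $P$ and }|k|=t\}.
\]
This is the amount of the direction $a$ that every zonotope of length $t$ in $P$ must contain. Each $\kappa_a$ is convex with $0\leq\kappa_a(t)\leq t$, and hence nondecreasing and continuous on $[0,L(P))$. The function $\kappa(t)$ on $\D$ is a weight, being bounded by any of the weights in the infimum. On $[0,t]$, only finitely many $\kappa_a$ are therefore nonzero. It follows that
\[
\sigma(t)=\sum_{a\in\D}\kappa_a(t)\sm(X^a-1)=\Bigl(\sum_{a\neq(0,1)}\kappa_a(t),\ \kappa_{(0,1)}(t)\Bigr)
\]
is continuous on $[0,L(P))$.

\begin{theorem}\label{plane_S}
Let $P\subset\R^2$ be a symmetric convex body.
\begin{enumerate}[label=\alph*)]
\item We have $w_P=L(P)$.
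\item The set $S_P$ is the closure of
\[
\{e\in\R_{\geq0}^2\mid |e|<L(P)\textnormal{ and }e\succeq\sigma(|e|)\}.
\]
\item At most three of the functions $\kappa_a$ are nonzero, and any two of the corresponding vectors form a basis of $\Z^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
We can assume $P=-P$. Then Theorem~\ref{spanning} applies to every set $dP\cap\Z^2$.

a) Some difference of order $s_{dP}$ is supported in $dP$, so $s_{dP}\leq dL(P)$. Conversely, if $k$ fits in $P$, then $\prod_a(X^a-1)^{\lfloor dk_a\rfloor}$ is supported in a translate of $dP$. By (\ref{inS}), we get $\sum_a\lfloor dk_a\rfloor\leq dw_P$. Let $d\to\infty$.

b) The convex set $S_P$ contains $0$, so it is the closure of its points with $|e|<w_P$. Fix $e\succeq0$ with $t=|e|<w_P$. We show that $e\in S_P$ if and only if $e\succeq\sigma(t)$.

Let $f$ be supported in $dP$ and of order $m<dw_P$. It is a linear combination of differences of order $m$ supported in $dP$. By the definition of $\kappa$, each of them is divisible by
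\[
\prod_{a\in\D}(X^a-1)^{\lceil d\kappa_a(m/d)\rceil}.
\]
Hence so is $f$, and $\sm(f)/d\succeq\sigma(m/d)$. If $e\in S_P$, then $e$ is a limit of such points $\sm(f)/d$, and $e\succeq\sigma(t)$ by continuity.

Conversely, assume $e\succeq\sigma(t)$. Put $\kappa=\kappa(t)$, $t'=t-|\kappa|$ and
\[
Q=\{q\in\R^2\mid q+Z(\kappa)\subseteq P\}.
\]
This is a compact convex set with $Q=-Q$. It contains $Z(k-\kappa)$ for each weight $k$ of length $t$ that fits in $P$. Let $0\neq u\in\Z^2$, and let $b\in\D$ be orthogonal to $u$. Then
\[
\wid_u(Q)\geq\sum_{a\neq b}(k_a-\kappa_a)=t'-(k_b-\kappa_b).
\]
We can make $k_b-\kappa_b$ arbitrarily small, so $\wid(Q)\geq t'$.

The point $e-\sigma(t)\succeq0$ has coordinate sum $t'$. If $t'>0$, it lies in $S_Q$ by Theorem~\ref{plane_v}. There are then Laurent polynomials $g_d$ supported in $dQ$ such that $\sm(g_d)/d\to e-\sigma(t)$ as $d$ runs through the powers of two. If $t'=0$, take $g_d=1$. The product
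\[
f_d=g_d\prod_{a\in\D}(X^a-1)^{\lfloor d\kappa_a\rfloor}
\]
is supported in a translate of $dQ+dZ(\kappa)\subseteq dP$, and $\sm(f_d)/d\to e$. By (\ref{inS}), we conclude that $e\in S_P$.

c) Suppose that $\kappa_a(t),\kappa_b(t)\geq\eta>0$ and $|\det(a,b)|\geq2$. Let $k'$ be the weight equal to $\eta$ at $a$ and $b$, and zero elsewhere. We have $|\langle u,a\rangle|+|\langle u,b\rangle|\geq2$ for $0\neq u\in\Z^2$, so $\wid(Z(k'))\geq2\eta$. By Lemma~\ref{avoid}, there is a weight $k''$ of length $2\eta$ with $k''_a=0$ and $Z(k'')\subseteq Z(k')$. Whenever $k$ has length $t$ and fits in $P$, so does $k-k'+k''$, and its value at $a$ is $k_a-\eta$. This contradicts the definition of $\kappa_a(t)$.

Since the functions $\kappa_a$ are nondecreasing, any two distinct vectors with nonzero $\kappa_a$ form a basis. Such vectors are distinct and nonzero modulo $2$, so there are at most three.
\end{proof}

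For ellipses, the optimization can be carried out explicitly.

\begin{corollary}\label{ellipse}
Let $P\subset\R^2$ be an ellipse, and measure lengths and angles with the Euclidean norm $u\mapsto\wid_u(P)$. Choose a triangle without obtuse angles whose vertices form an affine basis of $\Z^2$. If it has side lengths $l_1,l_2,l_3$ and circumradius $R$, then
\[
v_P=\min(l_1,l_2,l_3)
\qquad\textnormal{and}\qquad
w_P=\frac{l_1^2+l_2^2+l_3^2}{4R}.
\]
\end{corollary}
\begin{proof}
Such a triangle exists by the reduction theory of binary quadratic forms. Let $q_i$ be the vertex opposite the side of length $l_i$, let $\alpha_i$ be the angle there, and let $o$ be the circumcenter. Throughout, $\{i,j,m\}=\{1,2,3\}$. Write the linear part of the $i$-th barycentric coordinate as $\langle\cdot,a_i\rangle$. The vectors $a_i$ are primitive with sum zero. With $c_i=(l_j^2+l_m^2-l_i^2)/2\geq0$, we have
\[
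\wid_u(P)^2=\sum_ic_i\langle u,a_i\rangle^2,
\]
because the two quadratic forms agree on the three sides. For $0\neq u\in\Z^2$, at least two of the integers $\langle u,a_i\rangle$ are nonzero. This gives $\wid(P)=\min l_i$.

For $u\in\R^2$, two of the three numbers $\langle u,a_i\rangle$, say those with indices $j$ and $m$, have nonnegative product. Then
\[
\sum_{\nu=1}^3c_\nu|\langle u,a_\nu\rangle|=\bigl|l_m^2\langle u,a_j\rangle+l_j^2\langle u,a_m\rangle\bigr|\leq2R\wid_u(P).
\]
Indeed, evaluating at $q_j-q_i$ and $q_m-q_i$ shows that the linear form in the middle is the inner product with $2(o-q_i)$ for our norm. By (\ref{fits}), we get $L(P)\geq\sum c_i/(2R)=\sum l_i^2/(4R)$.

For the opposite inequality, we can assume by continuity that the triangle is acute. Put $\tau_i=\tan\alpha_j\tan\alpha_m$ and $\tau=\sum\tau_i$. The barycentric coordinates of $o$ are $\beta_i=\frac12(1-1/\tau_i)$. The numbers $\mu_i=\frac12(1-\tau_i/\tau)$ lie in $(0,\frac12)$ and have sum $1$. For $a\in\D$, let
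\[
F(a)=\sum_i\mu_i|\langle q_i-o,a\rangle|.
\]
If the three integers $\langle q_i,a\rangle$ are distinct, the middle one, say with index $j$, is their median for the masses $\mu_i$. Hence $F(a)\geq1-\mu_j>\frac12$. Otherwise $a=\pm a_i$ for some $i$, and
\[
F(a)=\mu_i(1-\beta_i)+(1-\mu_i)\beta_i=\tfrac12(1-1/\tau).
\]
If $k$ fits in $P$, then $\sum_ak_aF(a)\leq R$ by (\ref{fits}), so $|k|\leq2R/(1-1/\tau)$. With $\Pi=\prod\cos\alpha_i$, the angles of a triangle satisfy $\tau=1+1/\Pi$ and $\sum\sin^2\alpha_i=2+2\Pi$. The bound therefore equals $2R(1+\Pi)=\sum l_i^2/(4R)$.
\end{proof}

\section{Lattice points in ellipsoids}\label{ellipsoid_section}

Now let $n$ be arbitrary. We construct a potential by modifying a convex function of $x$ on a tube around $y=0$ that embeds in $T$. Lazarsfeld \cite{Laz96} bounded Seshadri constants of abelian varieties by a similar modification on an embedded ball. Here we can glue without any loss, by extending the one-variable function
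\[
\log|\sinh(x+iy)|^2=\log(\sinh^2x+\sin^2y)
\]
radially in $x$ and in $y$ separately. The result is plurisubharmonic because of the following concavity property.

\begin{lemma}\label{concave}
The function
\[
G(s,t)=\log\bigl(\sinh^2\sqrt s+\sin^2\sqrt t\bigr)
\]
has negative semidefinite Hessian at all points $(s,t)\neq(0,0)$ with $s\geq0$ and $0\leq t<\pi^2/4$.
\end{lemma}
\begin{proof}
The functions $g(s)=\sinh^2\sqrt s$ and $f(t)=\sin^2\sqrt t$ are entire, so by continuity we can assume $s,t>0$. With $\eta=2\sqrt s$ and $\theta=2\sqrt t\in(0,\pi)$, we have
\begin{align*}
g&=\frac{\cosh\eta-1}2,& g'&=\frac{\sinh\eta}\eta,& g''&=\frac{2(\eta\cosh\eta-\sinh\eta)}{\eta^3}>0,\\
f&=\frac{1-\cos\theta}2,& f'&=\frac{\sin\theta}\theta,& f''&=-\frac{2(\sin\theta-\theta\cos\theta)}{\theta^3}<0.
\end{align*}
In particular, $G_{tt}<0$. It remains to show that the determinant
\[
G_{ss}G_{tt}-G_{st}^2=\frac{-f''g''}{(f+g)^3}\left[\Bigl(\frac{g'^2}{g''}-g\Bigr)-\Bigl(f-\frac{f'^2}{f''}\Bigr)\right]
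\]
is nonnegative. The number $3/2$ separates the two terms in the bracket. Indeed,
\begin{align*}
\Bigl(\frac{g'^2}{g''}-g\Bigr)-\frac32&=\frac{(2+\cosh\eta)\sinh\eta-\eta(1+2\cosh\eta)}{2(\eta\cosh\eta-\sinh\eta)},\\
\frac32-\Bigl(f-\frac{f'^2}{f''}\Bigr)&=\frac{(2+\cos\theta)\sin\theta-\theta(1+2\cos\theta)}{2(\sin\theta-\theta\cos\theta)}.
\end{align*}
Both numerators vanish at $0$. Their derivatives are $2(\sinh\eta-\eta)\sinh\eta$ and $2(\theta-\sin\theta)\sin\theta$, which are nonnegative for $\eta\geq0$ and $0\leq\theta\leq\pi$.
\end{proof}

\begin{lemma}\label{tube}
Let $\Gamma\subset\R^n$ be a lattice whose nonzero vectors have length at least $\pi$, and let $\delta(y)=\min(\operatorname{dist}(y,\Gamma),\pi/2)$. Then
\[
\Phi(x+iy)=\log\bigl(\sinh^2\|x\|+\sin^2\delta(y)\bigr)
\]
is plurisubharmonic on $\C^n$.
\end{lemma}
\begin{proof}
First consider a point $z\neq0$ with $\|y\|<\pi/2$. Near it, $\Phi=G(s,t)$ with $s=\|x\|^2$ and $t=\|y\|^2$. We have $\partial s/\partial z_j=x_j$ and $\partial t/\partial z_j=-iy_j$, and both $s$ and $t$ have complex Hessian $\frac12I$. Let $B$ be the $n\times2$ matrix with columns $x$ and $-iy$. By the chain rule,
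\[
\Bigl(\frac{\partial^2\Phi}{\partial z_j\partial\bar z_l}\Bigr)_{j,l}=\frac{G_s+G_t}2\,I+N,
\qquad
N=B\begin{pmatrix}G_{ss}&G_{st}\\G_{st}&G_{tt}\end{pmatrix}B^*.
\]
By Lemma~\ref{concave}, the Hermitian matrix $N$ is negative semidefinite. Each of its eigenvalues is therefore at least its trace. The mixed terms in the trace cancel, leaving $sG_{ss}+tG_{tt}$. On the other hand, the function $G(\xi^2,\zeta^2)=\log|\sinh(\xi+i\zeta)|^2$ of two real variables is harmonic, which means that
\[
\frac{G_s+G_t}2+sG_{ss}+tG_{tt}=0.
\]
So the complex Hessian of $\Phi$ is positive semidefinite at $z$. By periodicity, the same holds at all points outside $i\Gamma$ with $\operatorname{dist}(y,\Gamma)<\pi/2$. Where this distance exceeds $\pi/2$, the function $\Phi=2\log\cosh\|x\|$ is smooth and convex, and the same conclusion holds.

To join the pieces, let $c(y)=\cos^2\|y\|$ for $\|y\|\leq\pi/2$, and $c(y)=0$ otherwise. Both $c$ and its gradient vanish on the sphere $\|y\|=\pi/2$, so $c$ has a Lipschitz gradient on $\R^n$. We have
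\[
\sin^2\delta(y)=1-\sum_{\gamma\in\Gamma}c(y-\gamma).
\]
Hence $\Phi$ has a locally Lipschitz gradient outside $i\Gamma$. Its second distributional derivatives there are locally bounded functions, equal to the classical derivatives almost everywhere. This shows that $\Phi$ is plurisubharmonic outside $i\Gamma$. At the isolated points of $i\Gamma$ it tends to $-\infty$, so it is plurisubharmonic everywhere.
\end{proof}

\begin{theorem}\label{ellipsoid}
Every ellipsoid $P\subset\R^n$ satisfies
\[
v_P=\wid(P)
\qquad\textnormal{and}\qquad
\wid(P)-n<r_P\leq\wid(P)+1.
\]
\end{theorem}
\begin{proof}
Write $h_P(x)=\langle p,x\rangle+\|Mx\|$, where $p$ is the center of $P$ and $M$ is an invertible real matrix. The lattice width is
\[
W=2\min_{0\neq u\in\Z^n}\|Mu\|,
\]
so the shortest nonzero vectors of $\Gamma=(2\pi/W)M\Z^n$ have length $\pi$. With $\Phi$ as in Lemma~\ref{tube}, put
\[
\varphi(z)=\langle p,x\rangle+\frac W2\,\Phi(Mz/W).
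\]
This function is plurisubharmonic and invariant under $2\pi i\Z^n$. Moreover,
\[
\varphi(z)\leq\langle p,x\rangle+W\log\cosh(\|Mx\|/W)\leq h_P(x),
\]
and $\varphi(z)=W\log\|z\|+O(1)$ near $0$. Thus $\varphi$ is a potential for $P$ with a pole of order $W$. Corollary~\ref{pole} gives the lower bounds, and (\ref{trivial}) gives the upper bounds.
\end{proof}

For an ellipsoid without lattice points, $r_P=0$, and we recover Banaszczyk's bound $\wid(P)\leq n$ \cite{Ban93}.

\begin{remark}
In high dimensions, products of binomials do not explain Theorem~\ref{ellipsoid}, and the analogue of Theorem~\ref{plane_S}\,a) fails. By the theorem of Conway and Thompson \cite[Theorem~II.9.5]{MH73}, there are self-dual lattices in $\R^n$ whose nonzero vectors have length at least $c\sqrt n$, with an absolute constant $c>0$. Relative to such a lattice, the unit ball has $w_P\geq v_P\geq2c\sqrt n$. But if it contains a zonotope $\sum k_a[-\frac12a,\frac12a]$ with primitive lattice vectors $a$, then averaging (\ref{fits}) over the unit sphere gives $\sum k_a\|a\|=O(\sqrt n)$. Hence $\sum k_a=O(1)$.
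\end{remark}

Theorems~\ref{plane_v} and~\ref{ellipsoid} suggest a common generalization, which we have been unable to prove or disprove.

\begin{question}
Does every symmetric convex body $P\subset\R^n$ with $n\geq3$ satisfy $v_P=\wid(P)$?
\end{question}

A positive answer and Theorem~\ref{errors} would give $r_P>\wid(P)-n$. This is consistent with the sharp flatness theorem for symmetric bodies in \cite{Flat26}, which concerns the case $r_P=0$. Our proof of Lemma~\ref{tube} uses the Euclidean structure and does not extend to other norms.

\end{document}
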